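# WEIGHT BASES WITH FINITE FORMULAS FOR REPRESENTATIONS OF SEMISIMPLE LIE ALGEBRAS

Claude

*Autonomous unpublished manuscript*

**Abstract.** Formulas of Gelfand–Tsetlin type are shown to exist for every complex semisimple Lie algebra $\mathfrak g$, including $F_4$, $E_6$, $E_7$ and $E_8$. All finite-dimensional irreducible representations of $\mathfrak g$ have weight bases, parameterized by integer patterns, in which the generators act by finitely many shifts with piecewise linear coefficients. The shifts and coefficients form one finite table, which is independent of the highest weight and can be found by an algorithm. A similar result holds for the multiplicity spaces of an arbitrary reductive pair. Both follow from a theorem on homogeneous bases of multigraded Cohen–Macaulay domains.

**Mathematics Subject Classifications (2020).** 17B10, 17B25, 13A02

## 0. Introduction

The formulas of Gelfand and Tsetlin [GT1], [GT2] describe all finite-dimensional irreducible representations of $\mathfrak{gl}(N)$ or $\mathfrak o(N)$ at once. The basis vectors are labelled by integer arrays. A generator changes an array by one of finitely many shifts, and the coefficient is a fixed function of the entries. Molev [Mo1] found formulas of this kind for $\mathfrak{sp}(2n)$, separating the multiplicities in the restriction to $\mathfrak{sp}(2n-2)$ by means of a Yangian. He later obtained weight bases for all classical Lie algebras [Mo2].

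Much less is known in the exceptional types. For $G_2$, matrix elements in an $SU(3)$ basis were computed by Hambli and Sharp [HS]; see also [DLP]. Donnelly, Dunkum and White [DDW] gave formulas for the representations of $E_6$ and $E_7$ whose highest weights are sums of minuscule weights. Their paper also describes the state of the general problem.

Several bases are available in every type, among them the canonical bases [Lu], [Ka] and various monomial bases; see [LMS], [L], [MY]. The matrices of any given representation can also be computed [G]. These constructions do not provide a finite set of formulas valid for all highest weights. To our knowledge, for $F_4$, $E_6$, $E_7$ and $E_8$ it was not even known whether there are bases in which the generators have a bounded number of nonzero entries in each column.

We prove that such a finite set of formulas exists for every semisimple Lie algebra (Theorem 1.1). We also treat the separation of multiplicities for an arbitrary reductive subgroup (Theorem 1.2). The bases obtained are neither canonical nor orthogonal. The tables are produced by an algorithm, which is not a practical one, and we do not give product expressions for their entries.

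Our approach uses only the commutative algebra $R=\bigoplus_\lambda V(\lambda)$, graded by the highest weight and the weight. Its starting point is the Hironaka decomposition: for a fixed $\lambda$, the algebra $\bigoplus_n V(n\lambda)$ is free over a polynomial subalgebra. That subalgebra depends on $\lambda$ and in general cannot be generated by weight vectors. Decompositions into several free pieces, as in [BG], [SW], respect all gradings, but give no bound on the length of the straightening of a product. We construct a decomposition which remains a basis after localization (Theorem 5.2), and this forces such a bound.

Several ideas in the proof come from elsewhere. We use the orbit cones of [BH] and the cellular resolutions of Bayer and Sturmfels [BS], with cells labelled by rounding as in [HHL]. The descending chains of Section 3 are akin to Seshadri stratifications [CFL]. Bases with bounded shifts on algebraic curves go back to Krichever and Novikov [KN]. The argument of Section 2 is in the spirit of controlled algebra [PW] and of the use of projective modules over Laurent polynomial rings in [Re].

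Section 1 contains the statements. In Section 2 the construction of a basis is reduced to that of a presentation with local relations. Section 3 provides the elements from which the basis monomials are built, and Section 4 the polyhedral set of their exponents. The presentation is obtained in Section 5, and the proofs are completed in Section 6.

## 1. Main Theorem

A *pattern system* consists of finite sets $I$ and $E$ and a subset $\tau(e)\subset I$ for each $e\in E$. A *pattern* is a pair $\Lambda=(e,a)$, where $e\in E$ and $a\in\mathbb Z_+^I$ is supported in $\tau(e)$. A lattice-valued function of patterns is *affine* if it has the form $\gamma_e+\sum_v a_v\gamma_v$. We write $|a|=\max_v|a_v|$.

Suppose that a vector space has a basis $\{\xi_\Lambda\}$ parameterized by all patterns. An operator $X$ has a *finite formula of degree $m$* if there is a positive integer $\rho$ such that
$$
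X\,\xi_{e,a}=\sum_{e'\in E}\ \sum_{|\delta|\le\rho} c_{e,e',\delta,\bar a}(a)\;\xi_{e',\,a+\delta},
\qquad \bar a_v=\min(a_v,\rho). \tag{1.1}
$$
Here the $c_{e,e',\delta,\bar a}$ are polynomials of degree at most $m$, and a term is omitted if $(e',a+\delta)$ is not a pattern. Only finitely many polynomials occur in (1.1).

Let $\mathfrak g$ be a complex semisimple Lie algebra and $V(\lambda)$ its irreducible representation with dominant integral highest weight $\lambda$.

**Theorem 1.1.** *There exist a pattern system, affine functions $\lambda(\Lambda)$ and $\mu(\Lambda)$ with values in the weight lattice, and vectors $\xi_\Lambda$ with the following properties.*

1. *For every $\lambda$, the vectors $\xi_\Lambda$ with $\lambda(\Lambda)=\lambda$ form a basis of $V(\lambda)$, and $\xi_\Lambda$ has weight $\mu(\Lambda)$.*
2. *Each element of a Chevalley basis of $\mathfrak g$ acts in $\bigoplus_\lambda V(\lambda)$ by a finite formula of degree one with rational coefficients.*
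3. *The pattern system, the affine functions and the formulas can be computed from the Cartan matrix by an algorithm.*

In particular, the number of nonzero entries in a row or column of a generator is bounded by a constant depending only on $\mathfrak g$. Once the table is known, any column in any $V(\lambda)$ is found by a bounded number of arithmetic operations and comparisons.

Let $G$ be the simply connected group of $\mathfrak g$ and $H\subset G$ any connected reductive subgroup. Let $\mathfrak n_H$ be the nilradical of a Borel subalgebra of its Lie algebra. Denote by $V(\lambda)^+_\mu$ the space of $H$-highest vectors of weight $\mu$ in $V(\lambda)$.

**Theorem 1.2.** *There exist a pattern system, affine functions $\lambda(\Lambda)$, $\mu(\Lambda)$, and vectors $\xi_\Lambda$ such that those with $\lambda(\Lambda)=\lambda$ and $\mu(\Lambda)=\mu$ form a basis of $V(\lambda)^+_\mu$, for all $\lambda,\mu$. Every $u\in\mathrm U(\mathfrak g)$ of filtration degree $m$ with $\mathfrak n_Hu\subset \mathrm U(\mathfrak g)\mathfrak n_H$ acts in $\bigoplus V(\lambda)^+_\mu$ by a finite formula of degree $m$.*

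This covers the centralizer $\mathrm U(\mathfrak g)^H$ and the Mickelsson raising and lowering operators, which are treated in [Mo1] for $Sp(2n)\supset Sp(2n-2)$. For a diagonal subgroup it covers the multiplicity spaces of tensor products.

Both theorems will be deduced from the following one.

**Theorem 1.3.** *Let $R$ be a Cohen–Macaulay domain over a field $\Bbbk$ of characteristic zero, graded by a lattice $\Gamma$. Suppose that $R$ is generated by finitely many homogeneous elements whose degrees lie in an open half-space. Then there is a pattern system, in which $E$ is a set of homogeneous elements of $R$, and there are homogeneous $y_v\in R$, $v\in I$, such that the products*
$$
\xi_{e,a}=e\,y^a=e\prod_v y_v^{a_v}
$$
*form a basis of $R$. In this basis every $\Bbbk$-linear differential operator of order $m$ on $R$ has a finite formula of degree $m$.*

In Sections 2–5 the algebra $R\neq\Bbbk$ is as in Theorem 1.3. We replace $\Gamma$ by the subgroup generated by the degrees occurring in $R$, denote its rank by $r$, and write $\dim R=r+d$. Zero is allowed as a homogeneous element of any assigned degree.

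## 2. Conical families

Let $\Sigma$ be a finite simplicial complex on a set $I$, with $\emptyset\in\Sigma$, and let $y_v\in R$, $v\in I$, be homogeneous. For $\sigma\in\Sigma$ put
$$
R_\sigma=R[y_v^{-1}: v\in\sigma],\qquad A_\sigma=\Bbbk[t_v^{\pm1}: v\in\sigma].
$$
The ring $A_\sigma$ is graded by $\deg t_v=\deg y_v$ and acts on $R_\sigma$ by $t_v\mapsto y_v$. Let $N_\sigma$ be the set of $a\in\mathbb Z^I$ such that $a_v\ge0$ for $v\notin\sigma$ and $\sigma\cup\operatorname{supp}a\in\Sigma$. The *depth* of $a\in N_\sigma$ is $\max_{v\notin\sigma}a_v$, or $0$ if $\sigma=I$.

A *block* of type $\tau\in\Sigma$ is a pair $(e,\tau)$ with $e\in R$ homogeneous. A *conical family* $\mathcal B$ is a finite collection of blocks. Let $\mathcal B_\sigma$ be the set of symbols $(e,a)$, where $(e,\tau)$ runs over the blocks with $\tau\supset\sigma$ and $a\in\mathbb Z^\sigma\times\mathbb Z_+^{\tau\setminus\sigma}$. The symbol $(e,a)$ has *position* $a$ and *value* $ey^a\in R_\sigma$.

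The span $\Bbbk\mathcal B_\sigma$ of the symbols is a free $A_\sigma$-module. The symbols of bounded depth span a submodule of finite rank. We say that $\mathcal B_\sigma$ *spans* $R_\sigma$, or is a *basis* of it, if the evaluation map $\Bbbk\mathcal B_\sigma\to R_\sigma$ is surjective, or bijective.

Let $v\notin\sigma$ and $\sigma\cup v\in\Sigma$. We shall use two observations.

(a) The sets $\mathcal B_\sigma$ and $\mathcal B_{\sigma\cup v}$ contain the same symbols with $a_v>0$.

(b) A linear relation among elements $wy^a$ with $w\in R$, $a\in N_\sigma$ and $a_v>0$ holds in $R_\sigma$ if it holds in $R_{\sigma\cup v}$.

Indeed, either $R_\sigma\to R_{\sigma\cup v}$ is injective, or $y_v=0$ and all terms in (b) vanish.

**Lemma 2.1.** *Suppose that $\mathcal B_\tau$ spans $R_\tau$ for all $\tau\supset\sigma$, and let $w\in R$. There is $\rho$ such that, for every $a\in N_\sigma$, the element $wy^a$ is a linear combination of values of symbols of $\mathcal B_\sigma$ whose positions $b$ satisfy $|b-a|\le\rho$.*

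*Proof.* We use descending induction on $\sigma$. Let $\rho'$ be a constant which serves for all faces $\sigma\cup v$ with $v\notin\sigma$. If $a_v>\rho'$ for some $v\notin\sigma$, expand $wy^a$ in $R_{\sigma\cup v}$. All positions in the expansion have positive $v$-coordinate, so (a) and (b) apply. The remaining $a$ form finitely many orbits of $\mathbb Z^\sigma$, and one expansion for each orbit suffices. $\square$

A conical family $\mathcal G$ is a *local presentation* if, for every $\sigma$, the set $\mathcal G_\sigma$ spans $R_\sigma$ and the kernel of $\Bbbk\mathcal G_\sigma\to R_\sigma$ is spanned by relations of bounded diameter. The diameter of a relation is that of the set of positions occurring in it.

**Proposition 2.2.** *Suppose that the faces of $\Sigma$ have at most $\dim R$ vertices and that a local presentation $\mathcal G$ exists. Then there is a conical family $\mathcal B$ such that $\mathcal B_\sigma$ is a basis of $R_\sigma$ for all $\sigma\in\Sigma$.*

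*Proof.* Starting with the empty family, we treat the faces in order of decreasing cardinality. Suppose that $\mathcal B_\tau$ is a basis for the faces already treated, in particular for all $\tau\supsetneq\sigma$. Write $A=A_\sigma$ and $P=\Bbbk\mathcal B_\sigma$. Let $P_{\le n}$ and $P_{>n}$ be the spans of the symbols of depth $\le n$ and $>n$.

Choose $\rho$ which bounds the diameters of the spanning relations of $\mathcal G_\sigma$ and serves in the following instances of Lemma 2.1:

- for $\mathcal B$ at the faces $\sigma\cup v\neq\sigma$, with $w$ an element $e$ of a block of $\mathcal G$;
- for $\mathcal G$ at $\sigma$, with $w$ an element $e$ of a block of $\mathcal B$.

We first show that $P_{>3\rho}$ maps isomorphically onto a direct summand of $R_\sigma$. Define an $A$-linear map $\Psi:\Bbbk\mathcal G_\sigma\to P$ as follows. On symbols of depth $\le\rho$ it is zero. If the position of $g$ has $a_v>\rho$ for some $v\notin\sigma$, then $\Psi(g)$ is the expansion of the value of $g$ in the basis $\mathcal B_{\sigma\cup v}$. By (a) and (b), this expansion lies in $P$ and has the same value as $g$. If also $a_{v'}>\rho$, both expansions are expansions in the basis $\mathcal B_{\sigma\cup v\cup v'}$, so they coincide.

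Consider a relation of diameter $\le\rho$. If one of its terms has $a_v>2\rho$ with $v\notin\sigma$, then all its terms have $a_v>\rho$, and $\Psi$ sends it to zero. Otherwise $\Psi$ sends it into $P_{\le3\rho}$. Hence $\Psi$ induces a map
$$
\bar\Psi:R_\sigma\to P/P_{\le3\rho}\simeq P_{>3\rho}.
$$
Let $b\in\mathcal B_\sigma$ have $a_v>3\rho$ with $v\notin\sigma$. Its value is a combination of values of symbols of $\mathcal G_\sigma$ with $v$-coordinate greater than $\rho$. The map $\Psi$ sends this combination to its expansion in $\mathcal B_{\sigma\cup v}$, which is $b$. So $\bar\Psi$ is a left inverse of the evaluation map on $P_{>3\rho}$, and
$$
R_\sigma\simeq P_{>3\rho}\oplus Q,\qquad Q=R_\sigma/P_{>3\rho}. \tag{2.1}
$$
The graded $A$-module $Q$ is finitely generated, since the symbols of $\mathcal G_\sigma$ of depth $>4\rho$ have values in $P_{>3\rho}$.

Next we show that $Q$ is projective. A maximal ideal $\mathfrak m\subset A$ is generated by a regular sequence $x_1,\dots,x_s$ with $s=|\sigma|$. By (2.1), the Koszul homology
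$$
H_1(x;R_\sigma)=\operatorname{Tor}_1^A(Q,A/\mathfrak m)
$$
is finite-dimensional over $\Bbbk$. Suppose that it is nonzero. Then $x$ is not a regular sequence in some localization of $R_\sigma$ in which the $x_i$ are non-units. As $R_\sigma$ is Cohen–Macaulay, the ideal $(x)$ has a minimal prime $\mathfrak p$ of height less than $s$. The sequence is not regular at $\mathfrak p$, so $H_1(x;R_\sigma)_{\mathfrak p}\ne0$. But $s\le\dim R$, so $\mathfrak p$ is not maximal. This contradicts finite-dimensionality. Thus $\operatorname{Tor}_1^A(Q,A/\mathfrak m)=0$ for all $\mathfrak m$, and $Q$ is projective.

The degree zero part $A^0$ of $A$ is a Laurent polynomial ring. The module $Q$ is a finite direct sum of modules $A\otimes_{A^0}Q_\nu$, where the homogeneous components $Q_\nu$ are finitely generated and projective over $A^0$. By Swan's theorem [Sw], finitely generated projective modules over a Laurent polynomial ring over a field are free. So $Q$ has a homogeneous $A$-basis. After multiplication by monomials it lifts to homogeneous elements $e_1,\dots,e_l$ of $R$.

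Finally we modify $\mathcal B$. For $v\in\tau$, a block $(e,\tau)$ may be split into $(ey_v,\tau)$ and $(e,\tau\setminus v)$. This does not change the family of values at any face. After finitely many splittings with $v\notin\sigma$, the symbols which spanned $P_{\le3\rho}$ make up a set of blocks of type $\sigma$. Replace these blocks by $(e_1,\sigma),\dots,(e_l,\sigma)$. By (2.1), $\mathcal B_\sigma$ is now a basis. The replacement affects only the faces contained in $\sigma$. $\square$

## 3. Homogeneous elements with prescribed zeros

Let $C\subset\Gamma\otimes\mathbb R$ be the cone spanned by the degrees occurring in $R$. For $p\in\operatorname{Spec}R$, let $\Omega(p)$ be the cone spanned by the degrees of the homogeneous elements which do not vanish at $p$. It is already spanned by the degrees of the generators which do not vanish at $p$, so there are finitely many such cones. Fix a rational simplicial fan $\mathcal F_0$ with support $C$ such that each $\Omega(p)$ is a union of its cones. We identify a simplicial cone with the set of its rays.

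**Lemma 3.1.** *One can assign to each $p\in\operatorname{Spec}R$ a chain*
$$
\{0\}=\Omega_0(p)\subset\Omega_1(p)\subset\dots\subset\Omega_{d+1}(p)=\Omega(p)
$$
*of unions of cones of $\mathcal F_0$, and to each $k=0,\dots,d$ and each nonzero rational $\chi\in C$ a homogeneous element $f_{k,\chi}$ whose degree is a positive multiple of $\chi$, so that whenever $\chi\in\Omega_{k+1}(p)$,*
$$
f_{k,\chi}(p)=0\iff\chi\in\Omega_k(p).
$$

*Proof.* On each ray $i$ of $\mathcal F_0$ choose $\eta_i\in\Gamma$ so divisible that, whenever $\eta_i\in\Omega(p)$, some element of $R_{\eta_i}$ does not vanish at $p$. For a nonzero cone $F\in\mathcal F_0$, the spaces $R_{\eta_i}$ define a morphism
$$
q_F:\ Y_F=\{p: F\subset\Omega(p)\}\longrightarrow \mathbb P_F=\prod_{i\in F}\operatorname{Proj}\operatorname{Sym}R_{\eta_i}.
$$
Let $V_{d+1}(F)$ be the closure of its image. The homogeneous fractions of degree zero form a field of transcendence degree $d$, so $\dim V_{d+1}(F)\le d$.

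We construct closed sets $V_k(F)\subset V_{k+1}(F)$ of dimension at most $k-1$, such that for $F\subset F'$ the projection $\mathbb P_{F'}\to\mathbb P_F$ maps $V_k(F')$ into $V_k(F)$. We use descending induction on $k$ and, for fixed $k$, on $\dim F$.

For each $i\in F$ choose a linear form $g_i\in R_{\eta_i}$ which vanishes identically on no component of $V_{k+1}(F)$. Let $W$ be the union of $V_{k+1}(F)\cap\{\prod_ig_i=0\}$ and the projections of the sets $V_k(F')$ with $F'\supsetneq F$. This is a closed subset of $V_{k+1}(F)$ of dimension at most $k-1$. Choose a form $h$ on $\mathbb P_F$ of multidegree $(n,\dots,n)$, $n\geq 1$, which vanishes on $W$ and on no $k$-dimensional component of $V_{k+1}(F)$. Put
$$
V_k(F)=V_{k+1}(F)\cap\{h=0\}.
$$
The required properties hold, and $V_0(F)$ is empty.

Let $\Omega_k(p)$ be the union of $\{0\}$ and the cones $F$ with $p\in Y_F$ and $q_F(p)\in V_k(F)$. This set of cones is closed under taking faces. Given $\chi$, let $F$ be the cone containing it in its relative interior, and take the forms $h$, $g_i$ chosen for $k$ and $F$. A large multiple of $\chi$ equals $\sum_{i\in F}(n+b_i)\eta_i$ with $b_i\in\mathbb Z_+$. Let $f_{k,\chi}$ be the image in $R$ of $h\prod_ig_i^{b_i}$. The zero set of this form on $V_{k+1}(F)$ is exactly $V_k(F)$, because $h$ vanishes on $W$. $\square$

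## 4. Mapping cylinders

Let $f_j$, $j\in J$, be finitely many homogeneous elements with degrees in $C\setminus\{0\}$. We call them *letters*. Their degrees define a linear map $\deg:\mathbb R^J\to\Gamma\otimes\mathbb R$.

Let $\Delta\subset\mathbb R_+^J$ be a finite union of rational polyhedral cones. There are rational simplicial fans $\Sigma$ and $\mathcal F$, with supports $\Delta$ and $C$, such that $\mathcal F$ refines $\mathcal F_0$ and $\deg$ maps rays onto rays and cones onto cones. This is the theorem that a piecewise linear map of compact polyhedra is simplicial in suitable triangulations [RS, Chapter 2]. We apply it to affine sections of $\Delta$ and $C$; its proof works over $\mathbb Q$. We call such a pair $(\Sigma,\mathcal F)$ *adapted* to $\Delta$.

For an adapted pair choose $\chi_i\in\Gamma$ on the rays $i$ of $\mathcal F$ and $m_v\in\mathbb Z_+^J$ on the rays $v$ of $\Sigma$, so that $\deg m_v=\chi_i$ when $v$ lies over $i$. Every $\chi\in C$ has a unique expression $\sum_in_i(\chi)\chi_i$ with nonnegative coefficients supported on a cone. Put $\chi_F=\sum_{i\in F}\chi_i$ for $F\in\mathcal F$.

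We define sets of letters $J_k$ and polyhedral sets $\Delta_k\subset\mathbb R_+^{J_k}$ for $k=0,\dots,d+1$. Start with $J_0=\emptyset$ and $\Delta_0=\{0\}$. Given $\Delta_k$, choose an adapted pair $(\Sigma,\mathcal F)$. For each nonzero $F\in\mathcal F$ add a *new letter* $f_F=f_{k,\chi_F}$. Let $\varepsilon_F$ be the multiple of its coordinate vector which has degree $\chi_F$. For $\chi\in C$ and $0\le u\le\max_in_i(\chi)$ set
$$
F(\chi,t)=\{i:n_i(\chi)>t\},\qquad
M(\chi,u)=\int_0^u\varepsilon_{F(\chi,t)}\,dt,\qquad
\chi[u]=\sum_i(n_i(\chi)-u)_+\,\chi_i,
$$
where $x_+=\max(x,0)$. The functions $M$ and $\chi[u]$ are continuous and piecewise linear, and $\deg M(\chi,u)+\chi[u]=\chi$. Define
$$
\Delta_{k+1}=\{M(\chi,u)+m' : m'\in\Delta_k,\ \deg m'=\chi[u]\}. \tag{4.1}
$$
This is the cone over the mapping cylinder of the projectivized map $\deg$ on $\Delta_k$.

A point of $\Delta_{k+1}$ determines the triple $(\chi,u,m')$ linearly, and its degree is $\chi$. The fibres of $\deg$ on $\Delta_1$ are points, and each further step raises their dimension by at most one. Hence
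$$
\dim\Delta_{d+1}\le r+d=\dim R. \tag{4.2}
$$

For a polyhedral set $\Delta$ and $y\in\Delta$, let $T_y\Delta$ be the tangent cone. It consists of the vectors $\xi$ with $y+\epsilon\xi\in\Delta$ for all small $\epsilon>0$. Fix $p\in\operatorname{Spec}R$, and let $Z$ be the set of letters which vanish at $p$. We write $\xi_Z$ for the $Z$-coordinates of a vector $\xi$.

**Proposition 4.1.** *Let $y\in\Delta_k$ and $\deg y\in\Omega_k(p)$. Put*
$$
B=T_{\deg y}\,\Omega_k(p),\qquad T=\{\xi\in T_y\Delta_k:\deg\xi\in B\}.
$$
*There is a continuous family of maps $\varphi_t:T\to T$, $t\ge0$, with $\varphi_0=\mathrm{id}$, which preserves $\deg$ and along which every $Z$-coordinate is non-increasing, such that the following holds.*

(i) *If $y_Z=0$, then $\varphi_t=s\circ\deg$ for all large $t$, where $s:B\to T$ is a continuous section of $\deg$ with $s(\chi)_Z=0$.*

(ii) *If $y_Z\ne0$, then for each $\xi$ the sum of the $Z$-coordinates of $\varphi_t(\xi)$ tends to $-\infty$.*

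*Proof.* The case $k=0$ is trivial. We pass from $k$ to $k+1$, with the pair $(\Sigma,\mathcal F)$ used in (4.1). Put $\Omega=\Omega_{k+1}(p)$ and $\Omega'=\Omega_k(p)$. By Lemma 3.1, for a nonzero cone $F\subset\Omega$ of $\mathcal F$,
$$
f_F\in Z\iff F\subset\Omega'. \tag{4.3}
$$

Let $y$ correspond to the triple $(\chi^0,u^0,y')$, and set
$$
L=\{i:n_i(\chi^0)>u^0\},\qquad K=\{i:n_i(\chi^0)=u^0\}.
$$
The smallest cone $\sigma\in\Sigma$ containing $y'$ is mapped onto $L$. If $u^0=0$, no new letter occurs in $y$. If $u^0>0$, the letter $f_{L\cup K}$ occurs in $y$, and every new letter $f_F$ occurring in $y$ has $L\cup K\subset F\subset\Omega$. Therefore
$$
y\text{ involves a new letter from }Z\iff u^0>0\text{ and }L\cup K\subset\Omega'. \tag{4.4}
$$

We differentiate (4.1) at $y$. For $\chi\in B$, let $n_i$ now denote the derivative of the function $n_i$ at $\chi^0$ in the direction $\chi$. An element of $T$ is a triple $(\chi,u,m')$ with $\chi\in B$, $m'\in T_{y'}\Delta_k$ and
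$$
\deg m'=\chi\langle u\rangle:=\sum_{i\in L}(n_i-u)\chi_i+\sum_{i\in K}(n_i-u)_+\chi_i.
$$
The real number $u$ must satisfy $u\ge0$ if $u^0=0$, and $u\le\max_{i\in K}n_i$ if $L=\emptyset$. Call such $u$ *admissible*.

When $u$ increases with $\chi$ fixed, the new coordinates increase with velocity $\varepsilon_{F(u)}$, where
$$
F(u)=L\cup\{i\in K:n_i>u\}\subset\Omega.
$$
A new letter $f_F$ has a nonzero coordinate in $(\chi,u,m')$ only if
$$
F(u')\subset F\subset\Omega\quad\text{for some admissible }u'<u. \tag{4.5}
$$

Write $m'=\sum a_vm_v$. The $a_v$ with $v\in\sigma$ are arbitrary, the others are nonnegative, and the support together with $\sigma$ is a cone of $\Sigma$. For an admissible $u'\ge u$ we *advance* the triple from $u$ to $u'$ as follows.

- For $i\in K$, multiply all $a_v$ over $i$ by $(n_i-u')_+/(n_i-u)_+$, with $0/0=0$.
- For $i\in L$, subtract $u'-u$ in equal shares from the $a_v$ with $v\in\sigma$ over $i$.

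This operation is continuous and increases no old coordinate. By (4.3), it increases no $Z$-coordinate as long as $F(u)\not\subset\Omega'$.

*Case 1: $L\not\subset\Omega'$.* By (4.3)–(4.5), no new letter from $Z$ occurs in $y$ or in any element of $T$. Also $L\neq\emptyset$, so we can advance indefinitely. If $y_Z\ne0$, then some $m_v$ with $v\in\sigma$ has a positive $Z$-coordinate, and advancing gives (ii).

If $y_Z=0$, choose a ray $v_i\in\sigma$ over each $i\in L$. Let $u_1$ be the largest of $0$ and the $n_i$ with $i\in K$. First advance to $\max(u,u_1)$. Then move $m'$ along a segment to $\sum_{i\in L}(n_i-u)m_{v_i}$, whose $Z$-coordinates are zero. Finally decrease $u$ to $u_1$, keeping $m'$ of this form. This gives (i).

*Case 2: $L\subset\Omega'$.* Let $u^*(\chi)$ be the infimum of the admissible $u$ with $F(u)\subset\Omega'$. Explicitly, $u^*$ is the maximum of the numbers $\min_{i\in S}n_i$, taken over the subsets $S\subset K$ for which $L\cup S$ is not a cone contained in $\Omega'$, together with the number $0$ if $u^0=0$. Thus $u^*=-\infty$ for all $\chi$ if the conditions in (4.4) hold. Otherwise $u^*$ is finite and continuous in $\chi$.

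First advance to $\max(u,u^*)$. No $Z$-coordinate increases. Now $F(u)\subset\Omega'$, so $\chi\langle u\rangle$ is tangent to $\Omega'$ at $\deg y'$. Keeping $\chi$ and $u$ fixed, apply to $m'$ the homotopy given by the induction hypothesis. If $y'_Z\ne0$, this gives (ii).

If $y'_Z=0$, the homotopy ends with $m'=s'(\chi\langle u\rangle)$, where $s'$ is a section with zero $Z$-coordinates. Now decrease $u$ towards $u^*$, keeping $m'$ of this form. No new coordinate increases. If $u^*=-\infty$, then $y_Z\ne0$ by (4.4), and the coordinate of $f_{L\cup K}\in Z$ tends to $-\infty$. This gives (ii). If $u^*$ is finite, then $y_Z=0$, and we stop at
$$
s(\chi)=\bigl(\chi,\ u^*,\ s'(\chi\langle u^*\rangle)\bigr).
$$
Its $Z$-coordinates vanish by (4.3) and (4.5). This gives (i). $\square$

## 5. Cellular resolutions

From now on $\Delta=\Delta_{d+1}$, $J=J_{d+1}$, and $(\Sigma,\mathcal F)$ is adapted to $\Delta$. We regard $\Sigma$ as a simplicial complex on its set of rays $I$, and put
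$$
y_v=f^{m_v}=\prod_jf_j^{(m_v)_j}.
$$
By (4.2), the faces of $\Sigma$ have at most $\dim R$ vertices.

Fix $\sigma\in\Sigma$ and a point $y$ in its relative interior. The cone $T_y\Delta$ is the disjoint union of the sets $\tau^\circ+\mathbb R\sigma$ with $\tau\supset\sigma$, where $\tau^\circ$ is the relative interior of $\tau$. For $\chi\in\Gamma$ let
$$
P=P_\sigma(\chi)=\{m\in T_y\Delta:\deg m=\chi\}.
$$
Intersect $P$ with the sets $\tau^\circ+\mathbb R\sigma$ and with the open faces of the unit cubical grid in $\mathbb R^J$. This makes $P$ a locally finite complex of polytopes of bounded size. On an open cell $c$ the coordinatewise ceiling has a constant value $\lceil c\rceil\in\mathbb Z^J$, and $\lceil c'\rceil\le\lceil c\rceil$ if $c'$ is a face of $c$.

Let $\mathcal C_i$ be the free graded $R$-module on the $i$-dimensional cells, the generator $[c]$ having degree $\deg\lceil c\rceil$. With the usual incidence signs put
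$$
\partial[c]=\sum_{c'}\pm f^{\lceil c\rceil-\lceil c'\rceil}[c'].
$$
Define $\mathcal C_0\to R_\sigma$ by $[c]\mapsto f^{\lceil c\rceil}$. Negative exponents occur only for letters dividing some $y_v$ with $v\in\sigma$, so this makes sense. We obtain a finite complex of flat $R$-modules
$$
\cdots\to\mathcal C_1\to\mathcal C_0\to R_\sigma\to0. \tag{5.1}
$$

Let $F_\sigma\in\mathcal F$ be the image of $\sigma$. For $F\in\mathcal F$ consider the open set $Y_F=\{p:F\subset\Omega(p)\}$.

**Proposition 5.1.** *If $F\supset F_\sigma$ and $\chi\in F+\mathbb RF_\sigma$, then (5.1) is exact on $Y_F$.*

*Proof.* A complex of flat modules over a Noetherian ring is exact if all its fibres are exact. Indeed, an ideal which is maximal among those modulo which the complex is not exact must be prime. Every element outside it then acts invertibly on the homology of the quotient, so this homology is that of a fibre.

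So let $p\in Y_F$, and let $Z$ be the set of letters vanishing at $p$. For $\beta\in\mathbb Z^Z$ define subcomplexes
$$
P_\beta=\{m\in P:m_Z\le\beta\},\qquad P'_\beta=\bigcup_{z\in Z}P_{\beta-1_z},
$$
where $1_z$ is a coordinate vector. Over the residue field $\Bbbk(p)$, the letters outside $Z$ are nonzero scalars, and they can be removed by rescaling the generators. Hence $\mathcal C\otimes\Bbbk(p)$ is the direct sum over $\beta$ of the cellular chain complexes of the pairs $(P_\beta,P'_\beta)$.

Since $F\subset\Omega_{d+1}(p)$, the set $P$ is a fibre of the set $T$ of Proposition 4.1. The homotopy $\varphi_t$ preserves $P$ and all $P_\beta$ and $P'_\beta$.

Suppose that $y_Z\ne0$. Then $R_\sigma\otimes\Bbbk(p)=0$. By monotonicity, the divergence in (ii) is uniform on compact sets. So $\varphi_t$ carries every compact subset of $P_\beta$ into $P'_\beta$ for large $t$. All the pairs are therefore acyclic.

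Suppose that $y_Z=0$. Then $R_\sigma\otimes\Bbbk(p)=\Bbbk(p)$, and $P_\beta$ is empty unless $\beta\ge0$. For $\beta\ge0$, $\beta\ne0$, the homotopy contracts both $P_\beta$ and $P'_\beta$ to the point $s(\chi)$, so the pair is acyclic. For $\beta=0$ the set $P'_0$ is empty and $P_0$ is contractible. Its homology is mapped isomorphically onto $\Bbbk(p)$. $\square$

**Theorem 5.2.** *There is a conical family $\mathcal B$ on $\Sigma$ such that $\mathcal B_\sigma$ is a basis of $R_\sigma$ for every $\sigma\in\Sigma$.*

*Proof.* By Proposition 2.2, it suffices to construct a local presentation.

For all $\sigma$, $\chi$ and cells $c$ of $P_\sigma(\chi)$, the vectors $\chi-\deg\lceil c\rceil$ lie in one finite set $\Gamma_0\subset\Gamma$. Call $\mu\in\Gamma$ *good for $F$* if, for all $\gamma\in\Gamma_0$,
$$
H^0(Y_F,\mathcal O)_{\mu+\gamma}=R_{\mu+\gamma},\qquad H^i(Y_F,\mathcal O)_{\mu+\gamma}=0\quad(i>0).
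$$
For $F=0$ every $\mu$ is good. For $F\ne0$, the complement of $Y_F$ is the zero set of the positive part of the ring $\bigoplus_{n\geq 0}R_{n\chi_F}$. Each $\bigoplus_{n\in\mathbb Z}R_{\nu+n\chi_F}$ is a finitely generated module over this ring. By Serre's vanishing theorem, $\mu+n\chi_F$ is good for $F$ when $n$ is large.

Let $S_F$ be the monoid generated by the $\chi_i$ with $i\in F$. The set $C\cap\Gamma$ is a finite disjoint union of *pieces* $\mu+S_F$. The complement of $\mu+n\chi_F+S_F$ in $\mu+S_F$ is a finite disjoint union of translates of monoids $S_{F'}$ with $F'\subsetneq F$. By descending induction on dimension, we may therefore assume that $\mu$ is good for $F$ in every piece $\mu+S_F$.

Fix $\sigma$. The sets $\mu+S_F+\mathbb ZS_{F_\sigma}$, for the pieces with $F\supset F_\sigma$, are disjoint and contain all degrees occurring in $R_\sigma$. To see this, add large multiples of $\chi_{F_\sigma}$ to a given degree. A piece containing infinitely many of the resulting points must have $F\supset F_\sigma$, and it then contains all but finitely many of them.

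Take such a piece and $\chi\in S_F+\mathbb ZS_{F_\sigma}$. Consider the sheaves on $Y_F$ associated with (5.1). In degree $\mu+\chi$ the $\mathcal C_i$ have no higher cohomology, and their sections are $(\mathcal C_i)_{\mu+\chi}$. By Proposition 5.1, the sequence of sections is exact in this degree. Since $R_\sigma$ is a domain or zero, it embeds in its sections over $Y_F$. We obtain an exact sequence
$$
(\mathcal C_1)_{\mu+\chi}\to(\mathcal C_0)_{\mu+\chi}\to(R_\sigma)_{\mu+\chi}\to0. \tag{5.2}
$$

We now define a conical family $\mathcal G$. For each piece $\mu+S_F$ and each $\tau\in\Sigma$ with $F_\tau\subset F$, consider the points
$$
c=\sum_{v\in\tau}\theta_vm_v,\qquad 0<\theta_v\le1,
$$
such that $\deg c\in S_F$ and $c$ is a vertex of $P_\emptyset(\deg c)$. There are finitely many of them. For each such $c$, and each $g$ in a basis of $R_{\mu+\deg c-\deg\lceil c\rceil}$, include the block $(f^{\lceil c\rceil}g,\tau)$.

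The cubical grid is invariant under translations by the $m_v$. Hence the vertices of the complexes $P_\sigma(\chi)$, for $\chi\in S_F+\mathbb ZS_{F_\sigma}$, are exactly the points
$$
c+\sum_v a_vm_v,\qquad a\in\mathbb Z^\sigma\times\mathbb Z_+^{\tau\setminus\sigma},\quad \tau\supset\sigma,
$$
with $c$ and $\tau$ as above, and each vertex occurs once. So the symbols of $\mathcal G_\sigma$ of degree $\mu+\chi$ form a basis of $(\mathcal C_0)_{\mu+\chi}$.

By (5.2), the set $\mathcal G_\sigma$ spans $R_\sigma$, and its relations are spanned by relations each of which is supported at the two ends of an edge. An edge has bounded length and lies in one of the finitely many cones $\tau+\mathbb R\sigma$. These relations therefore have bounded diameter. $\square$

## 6. Construction of the basis in $V(\lambda)$

*Proof of Theorem 1.3.* The case $R=\Bbbk$ is trivial. Otherwise take the blocks $(e,\tau(e))$ of the family $\mathcal B$ of Theorem 5.2. The set $\mathcal B_\emptyset$ is the set of patterns, and its values form a basis of $R$.

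Let $w\in R$, and let $\rho_0$ be the constant of Lemma 2.1 for $\sigma=\emptyset$. For $a\in N_\emptyset$ put $a'_v=\min(a_v,\rho_0+1)$, and expand
$$
wy^{a'}=\sum_{e',\ |\delta|\le\rho_0}c_{e',\delta}\ \xi_{e',a'+\delta}.
$$
If $a_v>a'_v$, then $a'_v+\delta_v>0$, so $v\in\tau(e')$ in every term which occurs. Multiplying by $y^{a-a'}$ gives
$$
wy^{a}=\sum_{e',\ |\delta|\le\rho_0}c_{e',\delta}\ \xi_{e',a+\delta}, \tag{6.1}
$$
with the same coefficients. Thus these coefficients depend only on $w$ and $a'$.

Let $X$ be a differential operator of order $m$. For $j\in\mathbb Z_+^I$, let $X_j$ be obtained from $X$ by applying the operation $Y\mapsto[Y,y_v]$ exactly $j_v$ times for each $v$. Then
$$
X(ey^a)=\sum_{\sum_v j_v\le m}\ \prod_v\binom{a_v}{j_v}\ X_j(e)\,y^{a-j}. \tag{6.2}
$$
Apply (6.1) to the finitely many elements $w=X_j(e)$, with a common $\rho_0$. This gives (1.1) with $\rho=\rho_0+m+1$. $\square$

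*Proof of Theorem 1.1.* Let $R=\bigoplus_\lambda V(\lambda)$ be the coordinate ring of the basic affine space of the split group $G$ over $\mathbb Q$. It is a domain generated by the fundamental representations, and it is graded by the pairs (highest weight, weight). It is the multi-cone over the flag variety, so it is Cohen–Macaulay with rational singularities [KR]. The elements of $\mathfrak g$ act by derivations. Theorem 1.3 with $\Bbbk=\mathbb Q$ gives parts 1 and 2, with $(\lambda(\Lambda),\mu(\Lambda))=\deg\xi_\Lambda$.

For part 3, note that the components of $R$, the multiplication between them and the action of $\mathfrak g$ are computable by linear algebra over $\mathbb Q$. Enumerate all finite data consisting of a pattern system, nonzero homogeneous elements $e$ and $y_v$ with the $y_v$ nonconstant, and an integer $\rho_0$. For each candidate test the following conditions.

- Some $e$ is a nonzero constant.
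- The rational function $\sum_ez^{\lambda_e}\prod_{v\in\tau(e)}(1-z^{\lambda_v})^{-1}$ equals $\sum_\lambda\dim V(\lambda)z^\lambda$. Here $\lambda_e$ and $\lambda_v$ are the highest weight components of the degrees of $e$ and $y_v$. The second series is rational and computable by Weyl's dimension formula.
- For each $e$, each $a$ supported in $\tau(e)$ with $|a|\le\rho_0+1$, and each $w$ in the following list, $wy^a$ is a combination of the vectors $\xi_{e',b}$ with $|b-a|\le\rho_0$. The list consists of the products of $e$ with the algebra generators of $R$, and the elements $X_j(e)$ of (6.2) for $X$ in the Chevalley basis.

Each test is finite. If all are passed, the derivation of (6.1) shows that the span of the $\xi_\Lambda$ is an ideal. It contains $1$, so it is $R$. By the second condition the $\xi_\Lambda$ form a basis, and (6.1), (6.2) give the formulas. By Theorem 5.2 and Lemma 2.1 some candidate passes, so the search terminates. $\square$

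*Proof of Theorem 1.2.* Take $R=\bigoplus_\lambda V(\lambda)$ over $\mathbb C$, and let $N_H\subset H$ be the subgroup with Lie algebra $\mathfrak n_H$. Then
$$
R^{N_H}=\bigoplus_{\lambda,\mu}V(\lambda)^+_\mu\simeq\bigl(R\otimes\mathbb C[H/N_H]\bigr)^H.
$$
Both tensor factors are finitely generated and have rational singularities. For the second factor, use [KR] and the fact that $H$ is a finite quotient of the product of a simply connected semisimple group and a torus. By Boutot's theorem [Bo], rational singularities pass to the invariants of a reductive group. So $R^{N_H}$ is a finitely generated Cohen–Macaulay domain.

This domain is graded by $(\lambda,\mu)$, and its generators can be chosen with $\lambda\ne0$, so their degrees lie in an open half-space. An element $u$ as in the theorem is a differential operator of order at most $m$ on $R$ which preserves $R^{N_H}$. Its restriction is a differential operator of order at most $m$ on that subalgebra. Now apply Theorem 1.3. $\square$

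*Remark 6.1.* In the basis of Theorem 1.1, every differential operator on the basic affine space has a finite formula. This includes the Cartan multiplication $V(\nu)\otimes V(\lambda)\to V(\lambda+\nu)$ for fixed $\nu$ and variable $\lambda$.

*Remark 6.2.* Sections 2–5 use only that $\Bbbk$ is infinite, and the Cohen–Macaulay property in [KR] holds in every characteristic. So the dual Weyl modules over an infinite field have weight bases of the same kind. Each divided power of a root vector acts by a formula (1.1) whose coefficients are linear combinations of the products of binomial coefficients in (6.2).

*Remark 6.3.* The bases depend on the choices made in Sections 2–4. We do not know whether they can be chosen so that the coefficients factor as in [Mo1]. The problem of an orthogonal basis raised in [Mo1, Remark 6.3] is not addressed by our method.

## References

[BG] Baclawski, K., Garsia, A. M.: Combinatorial decompositions of a class of rings. Adv. Math. **39**, 155–184 (1981)

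[BS] Bayer, D., Sturmfels, B.: Cellular resolutions of monomial modules. J. Reine Angew. Math. **502**, 123–140 (1998)

[BH] Berchtold, F., Hausen, J.: GIT equivalence beyond the ample cone. Michigan Math. J. **54**, 483–515 (2006)

[Bo] Boutot, J.-F.: Singularités rationnelles et quotients par les groupes réductifs. Invent. Math. **88**, 65–68 (1987)

[CFL] Chirivì, R., Fang, X., Littelmann, P.: Seshadri stratifications and standard monomial theory. Invent. Math. **234**, 489–572 (2023)

[DDW] Donnelly, R. G., Dunkum, M. W., White, A.: Explicit constructions of some infinite families of finite-dimensional irreducible representations of the type $E_6$ and $E_7$ simple Lie algebras. arXiv:2109.02835

[DLP] Donnelly, R. G., Lewis, S. J., Pervine, R.: Constructions of representations of $o(2n+1,\mathbb C)$ that imply Molev and Reiner–Stanton lattices are strongly Sperner. Discrete Math. **263**, 61–79 (2003)

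[GT1] Gelfand, I. M., Tsetlin, M. L.: Finite-dimensional representations of the group of unimodular matrices. Dokl. Akad. Nauk SSSR **71**, 825–828 (1950)

[GT2] Gelfand, I. M., Tsetlin, M. L.: Finite-dimensional representations of groups of orthogonal matrices. Dokl. Akad. Nauk SSSR **71**, 1017–1020 (1950)

[G] de Graaf, W. A.: Constructing representations of split semisimple Lie algebras. J. Pure Appl. Algebra **164**, 87–107 (2001)

[HS] Hambli, N., Sharp, R. T.: Generator matrix elements for $G_2\supset SU(3)$. II. Generic representations. J. Phys. A **28** (1995)

[HHL] Hanlon, A., Hicks, J., Lazarev, O.: Resolutions of toric subvarieties by line bundles and applications. Forum Math. Pi **12** (2024)

[Ka] Kashiwara, M.: Crystalizing the $q$-analogue of universal enveloping algebras. Comm. Math. Phys. **133**, 249–260 (1990)

[KR] Kempf, G. R., Ramanathan, A.: Multi-cones over Schubert varieties. Invent. Math. **87**, 353–363 (1987)

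[KN] Krichever, I. M., Novikov, S. P.: Algebras of Virasoro type, Riemann surfaces and structures of the theory of solitons. Funct. Anal. Appl. **21**, 126–142 (1987)

[LMS] Lakshmibai, V., Musili, C., Seshadri, C. S.: Geometry of $G/P$. IV. Proc. Indian Acad. Sci. Sect. A **88**, 279–362 (1979)

[L] Littelmann, P.: An algorithm to compute bases and representation matrices for $SL_{n+1}$-representations. J. Pure Appl. Algebra **117/118**, 447–468 (1997)

[Lu] Lusztig, G.: Canonical bases arising from quantized enveloping algebras. J. Amer. Math. Soc. **3**, 447–498 (1990)

[Mo1] Molev, A.: A basis for representations of symplectic Lie algebras. Comm. Math. Phys. **201**, 591–618 (1999)

[Mo2] Molev, A.: Weight bases of Gelfand–Tsetlin type for representations of classical Lie algebras. J. Phys. A **33** (2000)

[MY] Molev, A., Yakimova, O.: Monomial bases and branching. Transform. Groups **26**, 995–1024 (2021)

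[PW] Pedersen, E. K., Weibel, C. A.: A nonconnective delooping of algebraic $K$-theory. In: Lecture Notes in Math. **1126**, pp. 166–181. Berlin: Springer 1985

[Re] Read, N.: Compactly supported Wannier functions and algebraic $K$-theory. Phys. Rev. B **95**, 115309 (2017)

[RS] Rourke, C. P., Sanderson, B. J.: Introduction to Piecewise-Linear Topology. Berlin: Springer 1972

[SW] Sturmfels, B., White, N.: Computing combinatorial decompositions of rings. Combinatorica **11**, 275–293 (1991)

[Sw] Swan, R. G.: Projective modules over Laurent polynomial rings. Trans. Amer. Math. Soc. **237**, 111–120 (1978)
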